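\documentclass[12pt]{article}
\usepackage{amssymb}
\title{The number of disjoint open paths is concentrated in percolation on every graph
\footnotetext{AMS classification: 60K35, 60E15, 05C21.}
\footnotetext{Key words and phrases: percolation, disjoint paths, maximal flow, concentration, and Ehrhard's inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip .20in
\maketitle

\begin{abstract}
We study Bernoulli percolation on an arbitrary finite graph, directed or not, with arbitrary edge probabilities.
Let $X$ be the largest number of edge-disjoint open paths between two given vertices.
Gladkov conjectured a comparison of $X$ with the Poisson distribution that would imply
${\rm Var}\,X\leq {\bf E}X$ and ${\bf P}[X=0]\leq \exp(-{\bf E}X)$.
We prove both predictions on every graph, up to absolute constants. Our results are the following:

(1) If $1\leq j\leq k$, then ${\bf P}[X<j]\,{\bf P}[X\geq k]\leq \exp(-(k-j)^2/(32k))$, however long the paths are.

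(2) ${\rm Var}\,X\leq C\,{\bf E}X$ for an absolute constant $C$, and ${\bf P}[X=0]\leq \exp(-{\bf E}X/256)$.

(3) If $N_z$ is an independent Poisson variable with mean $z$, then the Gaussian quantile of ${\bf P}[X+N_z\geq k]$ is concave in $z$.\\
The third result is an analogue of Ehrhard's inequality for percolation, and it implies the first two.
It also bounds the upper tail of $X$ in terms of the variance alone. The exact form of Gladkov's Poisson conjecture is not proved here.
\end{abstract}

\section{Introduction of the model and main results.}
Let $G=(V,E)$ be a finite graph. Parallel edges are allowed, and each edge may be directed or undirected.
Each edge $e$ is {\em open} with probability $p_e\in[0,1]$ and {\em closed} otherwise, independently of the other edges.
We write ${\bf P}$ and ${\bf E}$ for the corresponding probability and expectation.
A path is open if all of its edges are open, and it must follow the direction of each directed edge that it uses.
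Fix two distinct vertices $a$ and $b$, and let
$$X=\mbox{the largest number of edge-disjoint open paths from $a$ to $b$}.$$
Thus $X$ is the maximal flow from $a$ to $b$ when open edges have capacity 1 and closed edges have capacity 0.
Paths between two disjoint vertex sets are included, since each set may be merged into one vertex.
Site percolation with internally vertex-disjoint paths is also included, since each vertex may be split into the two ends of a directed edge.
For an integer $k$, put
$$f(k)={\bf P}[X\geq k].$$
The inequality of van den Berg and Kesten (1985) gives
$$f(i+j)\leq f(i)f(j)\ \mbox{ for }i,j\geq 0.\eqno{(1.1)}$$
This allows $X$ to have a geometric distribution, whose fluctuations are as large as its mean.
The problem considered in this paper is whether $X$ is in fact concentrated on every graph.

Changing one edge changes $X$ by at most 1. If no path from $a$ to $b$ has more than $\ell$ edges,
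then the convex distance inequality of Talagrand (1995) shows that
$${\bf P}[X<j]\,{\bf P}[X\geq k]\leq \exp\left(-{(k-j)^2\over 4k\ell}\right)\ \mbox{ for }1\leq j\leq k.\eqno{(1.2)}$$
This gives no concentration when $\ell\geq k$. One can also work with cuts instead of paths.
Karger (1999) showed that all cuts of an undirected graph are concentrated when every cut has expected capacity much larger than $\log|V|$.
For boxes in ${\bf Z}^d$, maximal flows were studied by Chayes and Chayes (1986) and Kesten (1987).
Zhang (2018) and Rossignol and Th\'eret (2010) obtained deviation inequalities, for general capacities, throughout the supercritical phase.
Their proofs bound the total number of edges in a minimal cut, and their constants depend on the distribution.
These methods do not apply when the paths are long and the minimal cuts consist mostly of closed edges,
which is the situation one expects at and near the critical point.
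To our knowledge, it was not known for general graphs even that $X/{\bf E}X$ is close to 1 in probability when ${\bf E}X$ is large.

Gladkov (2024) proposed a precise answer for undirected graphs. Let $N_z$ be a Poisson variable with mean $z$, independent of the percolation.
For $k\geq 1$, define $\lambda_k\in[0,\infty]$ by
$${\bf P}[N_{\lambda_k}\geq k]=f(k),\eqno{(1.3)}$$
where $\lambda_k=\infty$ if $f(k)=1$. He conjectured that $f$ is log-concave, and also that
$$\lambda_1\geq\lambda_2\geq\lambda_3\geq\cdots.\eqno{(1.4)}$$
He proved that $f(3)^2\leq f(2)^3$ when $G$ is planar and $a$ and $b$ lie on one face.
If (1.4) holds, then the sequence $f(k)-{\bf P}[N_{{\bf E}X}\geq k]$, $k\geq 1$, has sum zero and changes sign at most once, from plus to minus.
Looking at its first term, and summing it against $2k-1$, we see that (1.4) predicts
$${\bf P}[X=0]\leq \exp(-{\bf E}X)\ \mbox{ and }\ {\rm Var}\,X\leq {\bf E}X.\eqno{(1.5)}$$
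We will prove both inequalities in (1.5) up to absolute constants.
Throughout, $C$ and $C_1$ denote positive absolute constants. In particular, they do not depend on $G$, $a$, $b$, or the probabilities $p_e$.\\

{\bf 1.1. Fluctuations of the number of paths.} Our first theorem removes the length $\ell$ from (1.2):\\

{\bf Theorem 1.} {\em For all integers $1\leq j\leq k$,
$${\bf P}[X<j]\,{\bf P}[X\geq k]\leq \exp\left(-{(k-j)^2\over 32k}\right).\eqno{(1.6)}$$
If, in addition, $f(k)\geq 1/2$, then}
$${\bf P}[X<j]\leq \exp\left(-{(k-j)^2\over 16k}\right).\eqno{(1.7)}$$

From Theorem 1 we obtain concentration around the mean:\\

{\bf Theorem 2.} {\em There exists an absolute constant $C$ such that
$${\rm Var}\,X\leq C\,{\bf E}X\eqno{(1.8)}$$
and, for all $t>0$,}
$${\bf P}[|X-{\bf E}X|\geq t]\leq 2\exp\left(-{t^2\over C({\bf E}X+t)}\right).\eqno{(1.9)}$$

Dividing (1.8) by $({\bf E}X)^2$ gives a law of large numbers:\\

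{\bf Corollary 3.} {\em Let $X_n$ be the number of disjoint open paths for any sequence of graphs, pairs of vertices, and edge probabilities.
If ${\bf E}X_n\rightarrow\infty$, then}
$$X_n/{\bf E}X_n\rightarrow 1\ \mbox{ in }L_2.$$

{\bf Remark 1.} The order of (1.8) cannot be improved. If $G$ consists of $n$ parallel edges from $a$ to $b$, each open with probability $z/n$,
then ${\rm Var}\,X=(1-z/n){\bf E}X$.
On ${\bf Z}^d$, these results apply to the crossings of a box of any shape, in ordinary or oriented percolation.
The constants are the same for all $d$ and all $p$, including the critical value.\\

{\bf 1.2. Comparison with the Poisson distribution.} We next return to (1.4). We prove it up to a constant factor for all indices up to the median:\\

{\bf Theorem 4.} {\em If $1\leq k\leq l$ and $f(l)\geq 1/2$, then
$$\lambda_l\leq 130\,\lambda_k.\eqno{(1.10)}$$
Moreover, on every graph,}
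$${\bf P}[X=0]\leq \exp(-{\bf E}X/256).\eqno{(1.11)}$$

{\bf Remark 2.} We do not obtain (1.4) itself, nor the constant 1 in (1.5). Our proof also does not give (1.10) for $l$ far above the median.\\

{\bf Remark 3.} Let $x_0$ be the value of $X$ when only the edges with $p_e=1$ are open.
The proofs of Theorems 1, 2, and 4 use nothing about $X$ except Theorem 5 and Corollary 6 below and the bound $X\geq 0$.
Hence these three theorems also hold with $X-x_0$ in place of $X$.
For example, add independent random edges between the two sides of a fixed bipartite graph.
The resulting increase in the size of a maximum matching has variance at most $C$ times its mean, however large the original matching is.\\

{\bf 1.3. An Ehrhard inequality for percolation.} Let $\Phi$ and $\varphi$ be the standard normal distribution function and density.
The inequality of Ehrhard (1983) implies that $\Phi^{-1}({\bf P}[Y+z\geq k])$ is concave in $z$ whenever $Y$ is a concave function of a Gaussian vector.
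The maximal flow is a concave function of the capacities, but our capacities are far from Gaussian.
Nevertheless, the same conclusion holds, with no error term, once the shift $z$ is replaced by $N_z$. Put
$$U_k(z)=\Phi^{-1}\left({\bf P}[X+N_z\geq k]\right)\ \mbox{ and }\ \kappa(t)={\Phi^{-1}(t)\over \varphi(\Phi^{-1}(t))}\ \mbox{ for }0<t<1.$$
All of our other results rest on the next theorem:\\

{\bf Theorem 5.} {\em If $f(k)<1$, then $U_k$ is concave on $(0,\infty)$. If $0<f(k)<1$, then $U_k$ is finite and concave on $[0,\infty)$, and}
$${\bf P}[X=k-1]-{\bf P}[X=k-2]\geq \kappa(f(k))\,{\bf P}[X=k-1]^2.\eqno{(1.12)}$$

The link with concentration is simple. Since $X\geq 0$, the value $U_k(4k)$ is at least of order $\sqrt{k}$.
If $f(k)$ is about $1/2$, concavity then forces $U_k$ to leave $z=0$ with a slope at least of order $1/\sqrt{k}$.
So a shift of order $\sqrt{k}$ already moves $X$ across the bulk of its distribution.

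Inequality (1.12) is stronger than the log-concavity of $f$, and it also restricts the individual probabilities:\\

{\bf Corollary 6.} {\em For every integer $k$, $f(k-2)f(k)\leq f(k-1)^2$. If $f(k)\geq 1/2$, then}
$${\bf P}[X=0]\leq {\bf P}[X=1]\leq\cdots\leq {\bf P}[X=k-1].$$

The variance of $X$ can be much smaller than its mean. In the Gaussian setting, Paouris and Valettas (2018) deduced from Ehrhard's inequality
a one-sided tail bound at the scale of the true standard deviation, and Valettas (2019) used the same concavity to bound the opposite tail from below.
The argument of Paouris and Valettas adapts to our model:\\

{\bf Theorem 7.} {\em For all $t>0$,}
$${\bf P}[X\geq {\bf E}X+t]\leq 2\exp\left(-{t^2\over 288({\rm Var}\,X+t)}\right).$$

{\bf Remark 4.} We prove Theorem 5 by induction on the number of random edges, after strengthening (1.12) to an inequality for a quadratic form.
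The plan of the induction is borrowed from the theory of Lorentzian, or completely log-concave, polynomials
(see Br\"and\'en and Huh (2020), and Anari, Liu, Oveis Gharan, and Vinzant (2024)).
There, one checks a signature condition on the parallel classes of a matroid of rank two,
and one shows that the condition passes to the sum of two polynomials with a common directional derivative.
Lemmas 5 and 6 below play these two roles. The new points are that a single edge always produces such a common derivative, by (2.3),
and that the Gaussian condition passes to mixtures, by Lemma 2. No result of that theory is needed.
A relation between disjoint open paths and matroids also appears in Chen and Liu (2026), where it is used for approximate counting.\\

Our proof needs all the non-zero capacities to be equal. We expect that the variance bound does not:\\

{\bf Conjecture 1.} Inequality (1.8) holds for the maximal flow with arbitrary independent capacities in $[0,1]$.

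\section{Preliminaries.}

{\bf 2.1. Cuts and extra sources.} We may assume that all edges are directed.
Indeed, replace an undirected edge $e$ between $u$ and $v$ by two new vertices $e^-$ and $e^+$, an edge $(e^-,e^+)$ that is open with probability $p_e$,
and four edges $(u,e^-)$, $(v,e^-)$, $(e^+,u)$, $(e^+,v)$ that are always open.
At most one of a family of edge-disjoint paths can pass through $(e^-,e^+)$, and it may go from $u$ to $v$ or from $v$ to $u$. So $X$ is unchanged.

Let ${\cal A}$ be the family of sets $A\subset V$ with $a\in A$ and $b\not\in A$. It is closed under unions and intersections.
By a {\em cut function} we mean a function $c:{\cal A}\rightarrow{\bf Z}$ that is submodular:
$$c(A\cup B)+c(A\cap B)\leq c(A)+c(B)\ \mbox{ for all }A,B\in{\cal A}.\eqno{(2.1)}$$
We write $I(\cdot)$ for an indicator. For an edge $e=(u,v)$, let
$$c_e(A)=I(u\in A,\ v\not\in A).$$
Each $c_e$ is a cut function, and so is any sum of cut functions. By Menger's theorem,
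$$X=\min_{A\in{\cal A}}\ \sum_{e\in E}I(e\mbox{ is open})\,c_e(A).\eqno{(2.2)}$$

For $S\subset V$, let $J_S(A)=I(S\not\subset A)$. For a cut function $c$ and $S,T\subset V$, define
$$M_c(S,T)=\min_{A\in{\cal A}}\left\{c(A)+J_S(A)+J_T(A)\right\}.$$
In the language of flows, we have added one extra unit of supply that may enter at any vertex of $S$, and another that may enter at any vertex of $T$.
Note that $J_\emptyset=0$ and $J_{\{b\}}=1$ on ${\cal A}$.
For $e=(u,v)$, we have $c_e+J_{\{u\}}=J_{\{u,v\}}$. Therefore,
$$M_{c+c_e}(S,\{u\})=M_c(S,\{u,v\})\ \mbox{ for all }S\subset V.\eqno{(2.3)}$$
In words, an open edge $(u,v)$ with an extra unit at $u$ has the same effect as a closed edge with an extra unit that may choose between $u$ and $v$.\\

{\bf 2.2. Analysis for a fixed cut function.} The next lemma describes the effect of two extra units when there is no randomness.\\

{\bf Lemma 1.} {\em Let $c$ be a cut function with minimum $n$. There exist $A_0\in{\cal A}$ and disjoint families ${\cal K}_1,\ldots,{\cal K}_q$
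of subsets of $V$ not contained in $A_0$, with $q\geq 0$, such that for all $S,T\subset V$,}
$$M_c(S,T)=n+J_S(A_0)+J_T(A_0)-\sum_{i=1}^q I(S\in{\cal K}_i)I(T\in{\cal K}_i).\eqno{(2.4)}$$

{\bf Proof.} By (2.1), the union of two minimizers of $c$ is a minimizer. Let $A_0$ be the largest minimizer.
For every $A\in{\cal A}$, we have $c(A\cap A_0)\geq c(A_0)$, so (2.1) gives $c(A\cup A_0)\leq c(A)$.
Also, $J_S$ and $J_T$ do not increase when $A$ is enlarged. Hence the minimum defining $M_c(S,T)$ may be restricted to $A\supset A_0$.

The choice $A=A_0$ gives the value $n+J_S(A_0)+J_T(A_0)$, and every strictly larger $A$ has $c(A)\geq n+1$.
So a smaller value is possible if and only if neither $S$ nor $T$ is contained in $A_0$ and
$$c(A)=n+1\ \mbox{ for some }A\in{\cal A}\mbox{ with }A\supset A_0\cup S\cup T.$$
In this case we write $S\sim T$, and then $M_c(S,T)=n+1$. Thus
$$M_c(S,T)=n+J_S(A_0)+J_T(A_0)-I(S\sim T).$$

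The relation $\sim$ is symmetric. To see that it is transitive, suppose that $A$ witnesses $S\sim T$ and $B$ witnesses $T\sim R$.
The set $A\cap B$ contains $A_0\cup T$, which is strictly larger than $A_0$. So $c(A\cap B)\geq n+1$, and (2.1) gives $c(A\cup B)\leq n+1$.
Since $A\cup B$ is strictly larger than $A_0$, equality holds, and $S\sim R$.
Therefore $\sim$ is an equivalence relation on $\{S:S\sim S\}$, and it relates no other sets.
We take ${\cal K}_1,\ldots,{\cal K}_q$ to be its classes. $\Box$\\

{\bf 2.3. Results for the normal distribution.} We use the standard estimates
$${x\over 1+x^2}\varphi(x)\leq\Phi(-x)\leq{1\over 2}e^{-x^2/2}\ \mbox{ and }\ x\Phi(-x)<\varphi(x)\ \mbox{ for }x\geq 0.\eqno{(2.5)}$$
The following lemma is the reason why the normal distribution appears in Theorem 5.\\

{\bf Lemma 2.} {\em Let $0<s<1$. Then $1-\kappa(t)(s-t)>0$ for $0<t\leq s$, and the function
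$$g_s(t)={\kappa(t)\over 1-\kappa(t)(s-t)}$$
is convex on $(0,s]$.}\\

{\bf Proof.} Put $w=\Phi^{-1}(t)$ and $D(t)=\varphi(w)-w(s-t)$. If $w\leq 0$, then clearly $D(t)>0$.
If $w>0$, then $w(s-t)\leq w\Phi(-w)<\varphi(w)$ by (2.5), so again $D(t)>0$.
We have
$$1-\kappa(t)(s-t)={D(t)\over\varphi(w)}>0\ \mbox{ and }\ g_s(t)={w\over D(t)}.$$
Since $dw/dt=1/\varphi(w)$ and $d\varphi(w)/dt=-w$,
$$D'(t)=-{s-t\over\varphi(w)}\leq 0\ \mbox{ and }\ g_s'(t)={D(t)+w(s-t)\over\varphi(w)D(t)^2}={1\over D(t)^2}.$$
As $D$ is positive and non-increasing, $g_s'$ is non-decreasing. $\Box$\\

The function $\kappa$ is singular at 0 and 1, so we will first work with an approximation of an indicator.
A non-decreasing function $\psi:{\bf Z}\rightarrow(0,1)$ is called {\em admissible} if, for all $n\in{\bf Z}$,
$$\psi(n+2)-2\psi(n+1)+\psi(n)+\kappa(\psi(n))\left(\psi(n+1)-\psi(n)\right)^2\leq 0.\eqno{(2.6)}$$

{\bf Lemma 3.} {\em For every integer $k$ and every $0<\epsilon<1/2$, there exists an admissible $\psi$ with $|\psi(n)-I(n\geq k)|\leq\epsilon$ for all $n$.}\\

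{\bf Proof.} Put $\psi(n)=1-\epsilon$ for $n\geq k$, and $\psi(k-1)=\epsilon$.
The left side of (2.6) vanishes for $n\geq k$. It is negative for $n=k-1$, since $\kappa(\epsilon)<0$.
Note that $\kappa(t)\rightarrow-\infty$ as $t\downarrow 0$. So for $n=k-2,k-3,\ldots$ in turn, we can choose
$0<\psi(n)\leq\psi(n+1)/2$ with $\kappa(\psi(n))\leq-8/\psi(n+1)^2$.
Then the last term in (2.6) is at most $-2$, while the sum of the other terms is at most 2. $\Box$\\

{\bf 2.4. Results for the Poisson distribution.} Finally, we need two estimates for $N_z$. Teicher (1955) showed that
$${\bf P}[N_n\leq n]\geq 1/2\ \mbox{ for every integer }n\geq 0.\eqno{(2.7)}$$
The second estimate is elementary:\\

{\bf Lemma 4.} {\em For every integer $k\geq 1$, ${\bf P}[N_{4k}\geq k]\geq\Phi(\sqrt{2k})$.}\\

{\bf Proof.} By Markov's inequality,
$${\bf P}[N_{4k}\leq k-1]\leq 4^{k-1}{\bf E}\,4^{-N_{4k}}=4^{k-1}e^{-3k}.$$
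By (2.5),
$$\Phi(-\sqrt{2k})\geq{\sqrt{k}\,e^{-k}\over(1+2k)\sqrt{\pi}}\geq{e^{-k}\over 3\sqrt{\pi k}}.$$
So it suffices to check that $\sqrt{k}\,(4/e^2)^k\leq 4/(3\sqrt{\pi})$.
This holds for $k=1$ because $e^2>3\sqrt{\pi}$. The left side decreases in $k$ because $4\sqrt{2}<e^2$. $\Box$

\section{The Ehrhard inequality.}
In this section, an {\em array} is a function $F(S,T)\in(0,1)$ of two subsets of $V$ such that
$$F(S,T)=F(T,S)\ \mbox{ and }\ F(S,T)\geq F(S,\emptyset)\ \mbox{ for all }S,T\subset V.\eqno{(3.1)}$$
For an array $F$ and real vectors $x=(x_S)_{S\subset V}$ and $x'=(x'_S)_{S\subset V}$, define
\begin{eqnarray*}
t_F&=&F(\emptyset,\emptyset),\\
L_F(x)&=&\sum_S x_S\left(F(S,\emptyset)-t_F\right),\\
H_F(x,x')&=&\sum_{S,T}x_Sx'_T\left(F(S,T)-F(S,\emptyset)-F(\emptyset,T)+t_F\right).
\end{eqnarray*}
These are the value, the first difference, and the second difference of $F$. All three are linear in $F$.
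We say that $F$ is {\em good} if
$$H_F(x,x)+\kappa(t_F)L_F(x)^2\leq 0\ \mbox{ for every real vector }x.\eqno{(3.2)}$$
We first check (3.2) when there is no randomness.\\

{\bf Lemma 5.} {\em If $\psi$ is admissible and $c$ is a cut function, then $F(S,T)=\psi(M_c(S,T))$ is a good array.}\\

{\bf Proof.} Since $J_T\geq 0$ and $\psi$ is non-decreasing, (3.1) holds.
Take $n$, $A_0$, and ${\cal K}_1,\ldots,{\cal K}_q$ from Lemma 1, and let $\xi=\sum_{S\not\subset A_0}x_S$. By (2.4),
$$t_F=\psi(n)\ \mbox{ and }\ L_F(x)=\left(\psi(n+1)-\psi(n)\right)\xi.$$
The coefficient of $x_Sx_T$ in $H_F(x,x)$ vanishes if $S\subset A_0$ or $T\subset A_0$.
Otherwise it equals $\psi(M_c(S,T))-2\psi(n+1)+\psi(n)$. By (2.4) again,
\begin{eqnarray*}
H_F(x,x)&=&\left(\psi(n+2)-2\psi(n+1)+\psi(n)\right)\xi^2\\
&&-\left(\psi(n+2)-\psi(n+1)\right)\sum_{i=1}^q\Big(\sum_{S\in{\cal K}_i}x_S\Big)^2.
\end{eqnarray*}
The subtracted term is non-negative, so (3.2) follows from (2.6). $\Box$\\

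A mixture of two good arrays need not be good. The next lemma shows that it is good if the two arrays have a column in common.\\

{\bf Lemma 6.} {\em Let $F_0$ and $F_1$ be good arrays. Suppose that there exist $W_0,W_1\subset V$ such that
$$F_0(S,W_0)=F_1(S,W_1)\ \mbox{ for all }S\subset V.\eqno{(3.3)}$$
Then $F=(1-p)F_0+pF_1$ is a good array for every $p\in[0,1]$.}\\

{\bf Proof.} Clearly $F$ is an array. Fix a vector $x$. For $i=0,1$, write
$t_i=t_{F_i}$, $y_i=L_{F_i}(x)$, and $H_i=H_{F_i}$. By (3.3), the two numbers
$$s=F_i(\emptyset,W_i)\ \mbox{ and }\ y_*=\sum_Sx_S\left(F_i(S,W_i)-s\right)$$
do not depend on $i$. By (3.1), $0<t_i\leq s<1$ and $F_i(W_i,W_i)\geq s$.
Let $\delta_i$ be the vector with entry 1 at $W_i$ and entry 0 elsewhere. Then
$$L_{F_i}(\delta_i)=s-t_i,\qquad H_i(x,\delta_i)=y_*-y_i,\qquad H_i(\delta_i,\delta_i)\geq-(s-t_i).\eqno{(3.4)}$$
For $0<t\leq s$ and real $y$ and $r$, define
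$$Q(t,y,r)=2r(y-y_*)+r^2(s-t)-\kappa(t)\left(y+r(s-t)\right)^2$$
and
$$\Theta(t,y)=\inf_{r\in{\bf R}}Q(t,y,r)\in[-\infty,\infty).$$
We apply (3.2) to $F_i$ and the vector $x+r\delta_i$. Together with (3.4), this gives $H_i(x,x)\leq Q(t_i,y_i,r)$ for every $r$. Hence
$$H_i(x,x)\leq\Theta(t_i,y_i)\ \mbox{ for }i=0,1.\eqno{(3.5)}$$

We claim that
$$\Theta(t,y)=\inf_{\tau\in{\bf R}}\left\{\tau^2(s-t)-2\tau(y-y_*)\right\}-y_*^2\,g_s(t).\eqno{(3.6)}$$
Suppose first that $d=s-t>0$, and put $B=1-\kappa(t)d$. By Lemma 2, $B>0$. We have
$$Q(t,y,r)=dB\,r^2+2r(By-y_*)-\kappa(t)y^2.$$
Minimizing over $r$ and using $\kappa(t)+B/d=1/d$, we obtain
\begin{eqnarray*}
\Theta(t,y)&=&-\kappa(t)y^2-{(By-y_*)^2\over dB}\ =\ -{y^2\over d}+{2yy_*\over d}-{y_*^2\over dB}\\
&=&-{(y-y_*)^2\over d}-{\kappa(t)\over B}\,y_*^2,
\end{eqnarray*}
which is (3.6). If $t=s$, then both sides of (3.6) equal $-\kappa(s)y_*^2$ when $y=y_*$, and both equal $-\infty$ when $y\neq y_*$.
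This proves the claim.

The first term on the right side of (3.6) is an infimum of affine functions of $(t,y)$. The second term is concave by Lemma 2.
Thus $\Theta$ is concave on $(0,s]\times{\bf R}$. Note that
$$t_F=(1-p)t_0+pt_1\ \mbox{ and }\ L_F(x)=(1-p)y_0+py_1.$$
By (3.5) and the concavity of $\Theta$,
\begin{eqnarray*}
H_F(x,x)&\leq&(1-p)\Theta(t_0,y_0)+p\,\Theta(t_1,y_1)\ \leq\ \Theta(t_F,L_F(x))\\
&\leq&Q(t_F,L_F(x),0)\ =\ -\kappa(t_F)L_F(x)^2.
\end{eqnarray*}
So $F$ is good. $\Box$\\

{\bf Proof of Theorem 5.} Fix an admissible $\psi$. For a non-random cut function $c_0$ and a set $E'\subset E$, consider the random cut function
$$c=c_0+\sum_{e\in E'}I(e\mbox{ is open})\,c_e,$$
and let
$$F_{c_0,E'}(S,T)={\bf E}\,\psi(M_c(S,T)).$$
We show by induction on $|E'|$ that $F_{c_0,E'}$ is a good array for every $c_0$. If $E'$ is empty, this is Lemma 5.
Otherwise, take $e=(u,v)\in E'$, and let $E''=E'\setminus\{e\}$. By independence,
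$$F_{c_0,E'}=(1-p_e)F_{c_0,E''}+p_eF_{c_0+c_e,E''}.$$
The two arrays on the right side are good by the induction hypothesis. Taking expectations in (2.3), we have
$$F_{c_0,E''}(S,\{u,v\})=F_{c_0+c_e,E''}(S,\{u\})\ \mbox{ for all }S\subset V.$$
So Lemma 6 applies with $W_0=\{u,v\}$ and $W_1=\{u\}$, and the induction is complete.

Now take $c_0=0$ and $E'=E$. By (2.2),
$$M_c(\emptyset,\emptyset)=X,\qquad M_c(\{b\},\emptyset)=X+1,\qquad M_c(\{b\},\{b\})=X+2.$$
We use (3.2) for the vector with entry 1 at $\{b\}$ and entry 0 elsewhere. With $\Psi_i={\bf E}\,\psi(X+i)$, it reads
$$\Psi_2-2\Psi_1+\Psi_0+\kappa(\Psi_0)(\Psi_1-\Psi_0)^2\leq 0.$$
Take $\psi$ from Lemma 3 and let $\epsilon\downarrow 0$. Then $\Psi_i\rightarrow f(k-i)$. If $0<f(k)<1$, the continuity of $\kappa$ gives
$$f(k-2)-2f(k-1)+f(k)+\kappa(f(k))\left(f(k-1)-f(k)\right)^2\leq 0.\eqno{(3.7)}$$
This is (1.12).

Finally, suppose that $f(k)<1$ and $z>0$. For an integer $i$, put $h_i(z)={\bf P}[X+N_z\geq i]$. Then $0<h_k(z)<1$.
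For $n>z$, add to $G$ a family of $n$ parallel edges from $a$ to $b$, each open with probability $z/n$.
This adds an independent binomial variable to $X$. Applying (3.7) to the new graph and letting $n\rightarrow\infty$, we obtain
$$h_{k-2}-2h_{k-1}+h_k+\kappa(h_k)(h_{k-1}-h_k)^2\leq 0.$$
Differentiating the Poisson probabilities shows that $h_i'=h_{i-1}-h_i$. So the last inequality says that $h_k''+\kappa(h_k)(h_k')^2\leq 0$.
Since $U_k=\Phi^{-1}(h_k)$,
$$U_k''={h_k''+\kappa(h_k)(h_k')^2\over\varphi(U_k)}\leq 0\ \mbox{ on }(0,\infty).$$
If also $f(k)>0$, then $U_k$ is finite and continuous at 0, so it is concave on $[0,\infty)$. This completes the proof of Theorem 5. $\Box$\\

{\bf Proof of Corollary 6.} The first inequality is trivial if $f(k)$ is 0 or 1.
Otherwise, note that $\kappa(t)\geq-1/t$ by the last estimate in (2.5).
Substituting this bound into (3.7) and multiplying by $f(k)$ gives $f(k-2)f(k)\leq f(k-1)^2$.

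Now suppose that $f(k)\geq 1/2$ and $i\leq k$. If $f(i)<1$, then $\kappa(f(i))\geq 0$, so (1.12) gives ${\bf P}[X=i-2]\leq{\bf P}[X=i-1]$.
If $f(i)=1$, then both probabilities vanish. $\Box$

\section{Concentration.}
In sections 4 and 5, we write $\mu={\bf E}X$, and we let $m$ be the largest integer with $f(m)\geq 1/2$. Then
$$0\leq m\leq 2\mu\ \mbox{ and }\ {\bf P}[X\leq m]>1/2.\eqno{(4.1)}$$
We will use (1.1). It also follows from Corollary 6, since $f(0)=1$ and the ratios $f(n+1)/f(n)$ are non-increasing as long as they are defined.
This justifies its use for $X-x_0$ in Remark 3.\\

{\bf Proof of Theorem 1.} There is nothing to prove if $f(k)$ is 0 or 1, so assume that $0<f(k)<1$. Put $n=k-j$, so that $0\leq n<k$, and let
$$\alpha=\max\{U_k(n),0\}\ \mbox{ and }\ \beta=\max\{-U_k(0),0\}.$$
Since $X\geq 0$, Lemma 4 gives $U_k(4k)\geq\sqrt{2k}$. By Theorem 5,
$$U_k(n)\geq\left(1-{n\over 4k}\right)U_k(0)+{n\over 4k}\sqrt{2k}\geq-\beta+{n\over\sqrt{8k}}.$$
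Hence
$$\alpha+\beta\geq{n\over\sqrt{8k}}.\eqno{(4.2)}$$
By (2.7) and the independence of $X$ and $N_n$,
$${1\over 2}{\bf P}[X<j]\leq{\bf P}[X<j,\ N_n\leq n]\leq{\bf P}[X+N_n<k]=\Phi(-U_k(n)).$$
Also, ${\bf P}[X\geq k]=\Phi(U_k(0))$. So by (2.5),
$${\bf P}[X<j]\leq e^{-\alpha^2/2}\ \mbox{ and }\ {\bf P}[X\geq k]\leq e^{-\beta^2/2},\eqno{(4.3)}$$
where the first bound is trivial if $\alpha=0$, and the second is trivial if $\beta=0$.
Since $\alpha^2+\beta^2\geq(\alpha+\beta)^2/2$, (1.6) follows from (4.2) and (4.3).
If $f(k)\geq 1/2$, then $\beta=0$, and the same two inequalities give (1.7). $\Box$\\

{\bf Proof of Theorem 2.} Let $n\geq 0$ be an integer. If $n\geq m$, then ${\bf P}[X<m-n]=0$.
If $n<m$, then (1.7) gives ${\bf P}[X<m-n]\leq\exp(-n^2/(16m))$.
For the upper tail, we use (4.1) and (1.6) with $j=m+1$ and $k=m+1+n$. Altogether,
$${\bf P}[|X-m|>n]\leq 3\exp\left(-{n^2\over 32(m+1+n)}\right).\eqno{(4.4)}$$
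The right side is at most $3e^{-n^2/(64(m+1))}+3e^{-n/64}$. Therefore,
$${\bf E}(X-m)^2=\sum_{n\geq 0}(2n+1){\bf P}[|X-m|>n]\leq C_1(m+1).\eqno{(4.5)}$$
If $m\geq 1$, then $m+1\leq 4\mu$ by (4.1), so ${\rm Var}\,X\leq 4C_1\mu$. If $m=0$, then $f(1)<1/2$, and by (1.1),
$${\rm Var}\,X\leq{\bf E}X^2=\sum_{n\geq 1}(2n-1)f(n)\leq f(1)\sum_{n\geq 1}(2n-1)2^{1-n}=6f(1)\leq 6\mu.$$
This proves (1.8).

For (1.9), let $K=\max\{1024,48C_1\}$ and take $C\geq 2K$.
If $t^2\leq K(\mu+t)$, then the right side of (1.9) is larger than 1. So assume that $t^2>K(\mu+t)$.
Then $t>K$ and $\mu<t^2/K$. By (4.1) and (4.5),
$$(\mu-m)^2\leq C_1(2\mu+1)\leq 3C_1t^2/K\leq t^2/16.$$
Put $n=\lfloor t/2\rfloor$. Then $|X-\mu|\geq t$ implies $|X-m|>n$. Moreover, $n\geq t/4$ and $m+1+n\leq 2(\mu+t)$. By (4.4),
$${\bf P}[|X-\mu|\geq t]\leq 3e^{-y},\ \mbox{ where }\ y={t^2\over 1024(\mu+t)}\geq 1.$$
Since $3e^{-y}\leq 2e^{-y/2}$ for $y\geq 1$ and $C\geq 2048$, (1.9) follows. $\Box$

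\section{Poisson parameters.}

{\bf Proof of Theorem 4.} Let $1\leq k\leq l$ and $f(l)\geq 1/2$. We first show that
$$\lambda_k\geq l/64.\eqno{(5.1)}$$
Both (5.1) and (1.10) are trivial if $\lambda_k=\infty$. So assume that $f(k)<1$. Then $\lambda_k$ and $\lambda_l$ are finite. By (1.3),
$$e^{-\lambda_k}\leq{\bf P}[N_{\lambda_k}<k]={\bf P}[X<k].\eqno{(5.2)}$$
If $k\leq l/2$, then (1.7) gives ${\bf P}[X<k]\leq e^{-l/64}$, and (5.1) follows from (5.2).
If $k>l/2$, then Markov's inequality for $N_{\lambda_k}$ gives $1/2\leq f(k)\leq\lambda_k/k$, so $\lambda_k\geq l/4$. This proves (5.1).

By (5.2) and Markov's inequality,
$$e^{-\lambda_k}\leq{\bf P}[X<l]={\bf P}[N_{\lambda_l}<l]\leq e^l\,{\bf E}\exp(-N_{\lambda_l})\leq e^{l-\lambda_l/2}.$$
Together with (5.1), this gives $\lambda_l\leq 2\lambda_k+2l\leq 130\lambda_k$, which is (1.10).

Since ${\bf P}[X=0]=e^{-\lambda_1}$, (1.11) is the statement that $\mu\leq 256\lambda_1$.
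Suppose first that $m\geq 1$. By (1.1), $f(i(m+1))\leq 2^{-i}$ for $i\geq 0$. Using also (5.1) with $k=1$ and $l=m$, we have
$$\mu\leq\sum_{n\geq 0}f(n)\leq(m+1)\sum_{i\geq 0}2^{-i}\leq 4m\leq 256\lambda_1.$$
If $m=0$, then $f(1)<1/2$, and (1.1) gives
$$\mu\leq\sum_{n\geq 1}f(1)^n\leq 2f(1)=2(1-e^{-\lambda_1})\leq 2\lambda_1.$$
So (1.11) holds in both cases. $\Box$

\section{Upper tail.}

{\bf Proof of Theorem 7.} Write $\mu={\bf E}X$ and $\sigma^2={\rm Var}\,X$, and put
$$k=\lceil\mu+t\rceil,\qquad r=k-\mu\geq t,\qquad\rho=\sqrt{\sigma^2+r}.$$
Since $x^2/(\sigma^2+x)$ is increasing in $x>0$, it suffices to show that
$$f(k)\leq 2\exp\left(-{r^2\over 288\rho^2}\right).\eqno{(6.1)}$$
This is trivial if $f(k)=0$ or $r<2\rho$. So assume that $f(k)>0$ and $r\geq 2\rho$.
Then $\rho^2\geq r\geq 2\rho$, so $\rho\geq 2$. Also, $f(k)<1$ because $k>\mu$.

The variable $X+N_z$ has mean $\mu+z$ and variance $\sigma^2+z$. Let $z_1=r-\rho$ and $z_2=r+5\rho$.
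At $z_1$, the mean is $k-\rho$ and the variance is at most $\rho^2$. The one-sided Chebyshev inequality gives
$${\bf P}[X+N_{z_1}\geq k]\leq 1/2.$$
At $z_2$, the mean is $k+5\rho$ and the variance is $\rho^2+5\rho\leq 7\rho^2/2$. Chebyshev's inequality gives
$${\bf P}[X+N_{z_2}<k]\leq 7/50<\Phi(-1).$$
Thus $U_k(z_1)\leq 0$ and $U_k(z_2)\geq 1$. By Theorem 5,
$${U_k(z_1)-U_k(0)\over z_1}\geq{U_k(z_2)-U_k(z_1)\over z_2-z_1}\geq{1\over 6\rho}.$$
Since $z_1\geq r/2$, we obtain $U_k(0)\leq-r/(12\rho)$.
Now $f(k)=\Phi(U_k(0))$, so (6.1) follows from (2.5). $\Box$

\newpage

\begin{center}
{\bf \large References}
\end{center}
Anari, N., Liu, K., Oveis Gharan, S. and Vinzant, C. (2024). Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids.
{\em Proc. Amer. Math. Soc.} {\bf 152}, 1969--1981.\\
van den Berg, J. and Kesten, H. (1985). Inequalities with applications to percolation and reliability. {\em J. Appl. Probab.} {\bf 22}, 556--569.\\
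Br\"and\'en, P. and Huh, J. (2020). Lorentzian polynomials. {\em Ann. of Math.} {\bf 192}, 821--891.\\
Chayes, J. T. and Chayes, L. (1986). Bulk transport properties and exponent inequalities for random resistor and flow networks.
{\em Comm. Math. Phys.} {\bf 105}, 133--152.\\
Chen, X. and Liu, K. (2026). An FPRAS for counting common bases of two matroids. arXiv:2610.06724.\\
Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. {\em Math. Scand.} {\bf 53}, 281--301.\\
Gladkov, N. (2024). Percolation inequalities and decision trees. arXiv:2408.08457.\\
Karger, D. R. (1999). Random sampling in cut, flow, and network design problems. {\em Math. Oper. Res.} {\bf 24}, 383--413.\\
Kesten, H. (1987). Surfaces with minimal random weights and maximal flows: a higher dimensional version of first-passage percolation.
{\em Illinois J. Math.} {\bf 31}, 99--166.\\
Paouris, G. and Valettas, P. (2018). A Gaussian small deviation inequality for convex functions. {\em Ann. Probab.} {\bf 46}, 1441--1454.\\
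Rossignol, R. and Th\'eret, M. (2010). Lower large deviations and laws of large numbers for maximal flows through a box in first passage percolation.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 46}, 1093--1131.\\
Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. {\em Publ. Math. IH\'ES} {\bf 81}, 73--205.\\
Teicher, H. (1955). An inequality on Poisson probabilities. {\em Ann. Math. Statist.} {\bf 26}, 147--149.\\
Valettas, P. (2019). On the tightness of Gaussian concentration for convex functions. {\em J. Anal. Math.} {\bf 139}, 341--367.\\
Zhang, Y. (2018). Limit theorems for maximum flows on a lattice. {\em Probab. Theory Related Fields} {\bf 171}, 149--202.

\end{document}
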